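\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nrm}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}

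\begin{document}
\title[Hypergeometric series for all real quadratic fields]{Multiplicative $q$-hypergeometric series for every real quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Kane found eight $q$-hypergeometric series which count ideals in $\Q(\sqrt2)$ and $\Q(\sqrt3)$, in analogy with Ramanujan's function $\sigma$. We give $q$-hypergeometric expansions for every real quadratic field and every periodic weighting of its ideals. We determine exactly when there is a multisum which, like $\sigma$, terminates at all roots of unity and yields the radial asymptotics there. For a ray class character this happens if and only if the character does not factor through the norm. For totally even or totally odd characters of totally real fields of higher degree it never happens.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

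With the notation $(a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$, consider Ramanujan's function
\begin{equation}\label{sigma}
\sigma(q):=\sum_{n=0}^\infty\frac{q^{\frac{n(n+1)}2}}{(-q)_n}=1+\sum_{n=0}^\infty(-1)^nq^{n+1}(q)_n .
\end{equation}
Andrews, Dyson and Hickerson \cite{ADH} proved that its coefficients are governed by the arithmetic of $\Q(\sqrt6)$, and Cohen \cite{Co} identified them with coefficients of the Maass form attached to a ray class character of this field. The second series in \eqref{sigma}, for which see \cite{Co}, terminates at every root of unity. This is the starting point of Zagier's description of $\sigma$ as a quantum modular form \cite{Za}.

After work of Corson, Favero, Liesinger and Zubairy \cite{CFLZ} and of Lovejoy \cite{Lo}, Bringmann and Kane \cite{BK} found eight more series. Each of them counts the ideals of $\Q(\sqrt2)$ or $\Q(\sqrt3)$, weighted by a periodic function of the norm. Lovejoy and Osburn \cite{LO} added twelve double sums, whose modularity was determined in \cite{BN}. All these examples come from individual Bailey pairs and belong to $\Q(\sqrt2)$, $\Q(\sqrt3)$ or $\Q(\sqrt6)$. The most general result known to us is due to Bringmann, Lovejoy and Rolen \cite{BLR}. They constructed four infinite families of multisums which terminate at roots of unity and encode Maass cusp forms, but they left open which Hecke characters occur.

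Here we go in the opposite direction. We start from an arbitrary field and an arbitrary weight, and we construct the series.

Let $K$ be a totally real field, and write $\Nrm(\fa)$ for the norm of a nonzero ideal $\fa\subset O_K$. For a complex-valued function $w$ on these ideals put
$$
\theta_w(q):=\sum_{\fa\subset O_K}w(\fa)\,q^{\Nrm(\fa)} .
$$
We call $w$ \emph{periodic} if there is a $\nu\in\N$ such that $w(\lambda\fb^{-1})=w(\mu\fb^{-1})$ whenever $\fb$ is a fractional ideal and $\lambda,\mu\in\fb$ are totally positive with $\lambda-\mu\in\nu\fb$. Periodic functions of the norm are examples, and these include all the weights in \cite{BK}. Ray class characters and indicator functions of ray classes are further examples, as are sums and products of periodic weights. Ray classes are always meant in the narrow sense, and characters are extended by zero. A character $\chi$ \emph{factors through the norm} if there is a Dirichlet character $\psi$ with $\chi(\fp)=\psi(\Nrm(\fp))$ for all but finitely many primes $\fp$.

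We next describe the series that we allow. Let $\qb nk:=\frac{(q)_n}{(q)_k(q)_{n-k}}$ for $0\le k\le n$, and $\qb nk:=0$ otherwise. A function of $\mathbf n\in\Z^r$ is a \emph{$q$-binomial sum} if it is a finite sum of expressions
\begin{equation}\label{binsum}
\sum_{\mathbf k\in\Z^s}c(\mathbf n,\mathbf k)\,q^{Q(\mathbf n,\mathbf k)}\prod_{i=1}^{u}\qb{L_i(\mathbf n,\mathbf k)}{L_i'(\mathbf n,\mathbf k)} .
\end{equation}
Here $c:\Z^{r+s}\to\C$ is periodic, $Q$ is a rational polynomial of degree at most $2$, and the $L_i,L_i'$ are integral polynomials of degree at most $1$ such that the inequalities $0\le L_i'\le L_i$ force $|\mathbf k|\ll1+|\mathbf n|$. The following notion is modelled on \eqref{sigma} and on \cite{BLR}.

\begin{definition}\label{type}
A function $F$ on the unit disc is \textbf{of $\sigma$-type} if there are polynomials $P_n(q)$, given by a $q$-binomial sum in $n\ge0$, with the following properties.
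\begin{enumerate}
\item We have $F(q)=\sum_{n\ge0}(q)_nP_n(q)$ for $|q|<1$.
\item Let $\zeta$ be a root of unity, $J>0$ and $q=\zeta e^{-t}$. For every sufficiently large $d$ we have $F(q)-\sum_{n<d}(q)_nP_n(q)=O(t^J)$ as $t\to0^+$.
\end{enumerate}
\end{definition}
\noindent
Condition (2) is the essential one. It says that the terminating series gives the radial limit of $F$, and its whole asymptotic expansion, at every root of unity. We also need the single sums
$$
h_{a,b,N}(q):=\sum_{n=0}^\infty\frac{(-1)^nq^{N\binom n2+(a+b)n}(q^N;q^N)_n}{(q^a;q^N)_{n+1}(q^b;q^N)_{n+1}} .
$$

\begin{theorem}\label{main}
Let $K$ be any real quadratic field and $w$ any periodic weight. Then there are $N\in\N$, constants $c_{a,b}$ and a function $F$ of $\sigma$-type such that
$$
\theta_w(q)=\sum_{1\le a,b\le N}c_{a,b}\,q^{ab}\,h_{a,b,N}(q^N)+F(q).
$$
The function $\theta_w$ is itself of $\sigma$-type if and only if it is bounded on each radius ending at a root of unity.
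\end{theorem}
\noindent
For a character $\chi$ the coefficients of $\theta_\chi$ are multiplicative. In this case the criterion becomes algebraic, and it singles out the quadratic fields.

\begin{theorem}\label{class}
Let $\chi$ be a ray class character of a totally real field $K$. If $[K:\Q]\ge3$, assume that $\chi$ is even at all real places or odd at all real places. Then $\theta_\chi$ is of $\sigma$-type if and only if $[K:\Q]=2$ and $\chi$ does not factor through the norm.
\end{theorem}

The expansions are explicit. Let $K$ be real quadratic, let $\chi$ be a character modulo $\ff$ which does not factor through the norm, and fix $\nu\in\ff\cap\N$. By Lemma \ref{cft} there are distinct split primes $\ell_i=\fl_i\fl_i'$ ($i=1,2$) with $\ell_i\nmid\nu$ and $\chi(\fl_i)\ne\chi(\fl_i')$. Writing $\one(\cdot)$ for the indicator of a condition, we set $M:=\ell_1\ell_2$ and
$$
\kappa:=\prod_{i=1}^2\big(\chi(\fl_i)-\chi(\fl_i')\big),\qquad
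\delta(\fa):=\prod_{i=1}^2\big(\one(\fl_i\mid\fa)-\one(\fl_i'\mid\fa)\big).
$$
Let $\Phi_M$ be the $M$th cyclotomic polynomial and $A(x):=x\Phi_M(x)^2=\sum_ia_ix^i$. Define $R_n,V_n\in\Z[q,x]$ by
\begin{equation}\label{RV}
\sum_{n=0}^\infty R_n(x)\frac{z^n}{(q)_n}=\prod_i(x^iz)_\infty^{-a_i},\qquad
V_n(x)=\sum_{m\ge0}v_{n,m}(q)x^m:=\frac{1-R_n(x)}{1-x}.
\end{equation}
Note that $R_n(1)=1$, because $A(1)=1$. Finally, let $\varepsilon>1$ generate the totally positive units, and represent the narrow ideal classes by integral ideals $\fb$ of norm prime to $M$. Every ideal has a unique expression
\begin{equation}\label{cone}
\fa=\nu\Nrm(\fb)(y_1+y_2\varepsilon)\,\fb^{-1}\qquad(y_1,y_2\in\Q,\ y_1>0,\ y_2\ge0),
\end{equation}
and we put $m_1(\fa):=\lceil y_1\rceil-1$ and $m_2(\fa):=\lfloor y_2\rfloor$.

\begin{theorem}\label{explicit}
The polynomials
$$
T_n(q):=\sum_{\fa\subset O_K}\chi(\fa)\delta(\fa)\,v_{n,m_1(\fa)}(q)\,v_{n,m_2(\fa)}(q)\,q^{\Nrm(\fa)/M}
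$$
converge to $\kappa\theta_\chi(q)$ for $|q|<1$. For every sufficiently large $C\in\N$, the quotients $P_n:=(T_{C(n+1)}-T_{Cn})/(q)_n$ lie in $\Z[\chi][q]$ and exhibit $\kappa\theta_\chi$ as a function of $\sigma$-type.
\end{theorem}
\noindent
In particular, the expansions of $\kappa\theta_\chi$ at the roots of unity come from a single element of the Habiro ring $\varprojlim\Z[\chi][q]/((q)_n)$ of \cite{Ha}.

\begin{remark}
The class group of $\Q(\sqrt{145})$ is cyclic of order $4$, and a character of order $4$ gives
$$
\theta_\chi(q)=q-q^4-q^5-q^9+q^{16}+q^{20}+q^{25}-q^{29}+\cdots .
$$
We may take $\ell_1=2$ and $\ell_2=3$. Then $\kappa=\pm4$, and the product in \eqref{RV} is
$$
\frac{(x^2z)_\infty^2(x^4z)_\infty^2}{(xz)_\infty(x^3z)_\infty^3(x^5z)_\infty}.
$$
\end{remark}

For individual ideal classes we obtain the following characterization of genera.

\begin{corollary}\label{genus}
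Let $\mathcal C_1$ and $\mathcal C_2$ be narrow ideal classes of a real quadratic field. Then $\sum_{\fa\in\mathcal C_1}q^{\Nrm(\fa)}-\sum_{\fa\in\mathcal C_2}q^{\Nrm(\fa)}$, where $\fa$ is integral, is of $\sigma$-type if and only if $\mathcal C_1$ and $\mathcal C_2$ lie in the same genus.
\end{corollary}

The single sums in Theorem \ref{main} account for the characters which factor through the norm, and they come from a classical identity. The new part is the treatment of all other characters. It uses Shintani's cones \cite{Sh} and auxiliary primes, which go back to the integrality theorems for $L$-values of Cassou-Nogu\`es \cite{CN} and Deligne and Ribet \cite{DR}. The obstruction in higher degree is a growth estimate of Garoufalidis and L\^e \cite{GL}.

The number of summation variables in our series grows with $\ell_1$ and $\ell_2$, so the method does not recover the compact formulas of \cite{ADH,BK} for small fields. We do not know which characters admit a single sum like \eqref{sigma}.

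In Section \ref{summation} we prove a summation formula for quadratic exponentials over a cone, which takes the place of Bailey pairs. Section \ref{proofs} applies it to ideals, and Section \ref{comb} interprets the series combinatorially.

\section{A new summation formula}\label{summation}

We use the $q$-binomial theorem \cite[Section 1.3]{GR} in the two forms
\begin{align}
(z)_n&=\sum_{j}(-1)^jq^{\binom j2}\qb njz^j,\label{qbin1}\\
\frac{(yz)_\infty}{(xz)_\infty}&=\sum_{n=0}^\infty\frac{z^n}{(q)_n}\prod_{i=0}^{n-1}(x-yq^i).\label{qbin2}
\end{align}
Take $x=q^m$ and $y=1$ in \eqref{qbin2}, divide by $(z)_\infty$ and compare coefficients. For $j,m\ge0$ this gives
\begin{equation}\label{newton}
q^{jm}=\sum_{k\ge0}\qb jk\prod_{i=0}^{k-1}(q^m-q^i)=\sum_{k\ge0}(-1)^kq^{\binom k2}(q)_k\qb jk\qb mk .
\end{equation}

Let $\B$ be the class of $q$-binomial sums. It is closed under sums, products, integral affine substitutions, and summation over a variable between affine bounds. Since $\one(L\ge0)=\qb L0$, we may impose linear inequalities, equations and congruences, and we may define functions by such cases. Functions given only on a region of this kind are extended by zero. By \eqref{qbin1}, $(\omega q^{r+b})_n$ lies in $\B$ as a function of $(n,b)$, for any root of unity $\omega$ and any $r\in\Q$. The quotient $(q^b)_d/(q)_d$ equals $\qb{b+d-1}d$ for $b\ge1$, and it equals $(-1)^dq^{bd+\binom d2}\qb{-b}d$ for $b\le0$. Multiplying by $(q^{b+d})_{n-d}$ we find that, as a function of $(d,n,b)$,
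\begin{equation}\label{poch}
\frac{(q^b)_n}{(q)_d}\in\B\qquad(0\le d\le n).
\end{equation}

\begin{lemma}\label{base}
Let $\ell\in\N$, and let $p=q^\ell$ or $p=\omega q^{1/\ell}$ with $\omega^\ell=1$. If a function in $\B$ has values in $\C[q,q^{-1}]$, then it stays in $\B$ when $q$ is replaced by $p$. Moreover, $(q^\ell;q^\ell)_d/(q)_d$ and $(p;p)_{\ell d}/(q)_d$ lie in $\B$.
\end{lemma}
\begin{proof}
In \eqref{binsum} the condition $Q\in\Z$ is periodic. The terms violating it add up to zero, so we may omit them. Then $c\,p^Q$ is again a periodic function times a quadratic power of $q$. Next we have
$$
(z^\ell;q^\ell)_n=\prod_{\eta^\ell=1}(\eta z)_n,\qquad (z;p)_n=\prod_{a=0}^{\ell-1}(p^az)_{\lceil (n-a)/\ell\rceil}\quad\text{if }p^\ell=q .
$$
Comparing coefficients by \eqref{qbin1} shows that the $q$-binomial coefficients in base $p$ lie in $\B$. The last assertion follows on taking $z=q$ in the first identity and $z=p$ in the second.
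\end{proof}

\begin{definition}
A function $T(n,\m)$ on $\N_0\times\Z^2$ is \textbf{negligible} if there is a $C\in\N$ such that $T(n,\m)/(q)_d$, as a function of $(d,n,\m)$ on the region $0\le Cd\le n$, lies in $\B$.
\end{definition}

Let $E_1$ and $E_2$ be the shifts $m_1\mapsto m_1+1$ and $m_2\mapsto m_2+1$, acting on functions of $\m=(m_1,m_2)$. Let $\Gamma$ be the abelian group of operators $\omega q^rE_1^{j_1}E_2^{j_2}$, where $\omega$ is a root of unity, $r\in\Q$ and $j_1,j_2\in\Z$. Divisibility results close to the next lemma occur in the theory of unified quantum invariants; see \cite{BL}.

\begin{lemma}\label{gauss}
Let $p$ be as in Lemma \ref{base}, $\gamma\in\Gamma$ and $g(\m)\in\B$. Suppose that $\gamma^jg=p^{cj^2+b(\m)j}g$ for all $j\ge0$, where $c\in\N_0$ and $b$ is a rational affine function which is integral on the support of $g$. Then $\prod_{i=0}^{n-1}(1-\gamma p^i)\,g$ and $\prod_{i=0}^{n-1}(\gamma-p^i)\,g$ are negligible.
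\end{lemma}
\begin{proof}
Put $Y(n,b;q):=\sum_j(-1)^jq^{\binom j2+cj^2+bj}\qb nj$. By \eqref{qbin1}, the two functions are
$$
Y(n,b(\m);p)\,g\qquad\text{and}\qquad(-1)^np^{\binom n2}Y(n,b(\m)+1-n;p)\,g .
$$
By Lemma \ref{base} it suffices to show that $Y(n,b;q)/(q)_d\in\B$ for $0\le2d\le n$, since we may then replace $(q,d)$ by $(p,\ell d)$.

Expand $q^{cj^2}$ by \eqref{newton} with $m=cj$. The terms with $k\ge d$ contain the factor $(q)_k$, so \eqref{poch} applies to them. For $k<d$ we use two consequences of \eqref{qbin1}:
\begin{align*}
\prod_{i=0}^{k-1}(q^{cj}-q^i)&=\sum_r(-1)^{k-r}q^{\binom{k-r}2+crj}\qb kr,\\
\sum_j(-x)^jq^{\binom j2}\qb nj\qb jk&=(-x)^kq^{\binom k2}\qb nk(xq^k)_{n-k}.
\end{align*}
They show that these terms contribute
$$
\sum_{0\le r\le k<d}(-1)^rq^{\binom k2+\binom{k-r}2+k(b+cr)}\qb nk\qb kr(q^{b+cr+k})_{n-k}.
$$
Since $n-k\ge d$, we can apply \eqref{poch} again.
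\end{proof}

We now fix distinct primes $\ell_1,\ell_2$, put $M=\ell_1\ell_2$, and define $A$, $R_n$ and $V_n$ as in \eqref{RV}. Let $Q\in\Z[m_1,m_2]$ have the following two properties.
\begin{itemize}
\item[(a)] We have $Q(\m)=Q_0(\m+\mathbf x)$, where $\mathbf x\in[0,1]^2$ and $Q_0$ is a quadratic form with positive coefficients.
\item[(b)] For $i=1,2$ we have $Q\equiv U_iU_i'\pmod{\ell_i}$ as polynomials. Here $U_i,U_i'\in\Z[m_1,m_2]$ have degree one, and their coefficients of $m_1$ and $m_2$ are all prime to $\ell_i$.
\end{itemize}
Define
$$
\delta_i:=\one(\ell_i\mid U_i)-\one(\ell_i\mid U_i'),\qquad f(\m):=\delta_1(\m)\delta_2(\m)\,q^{Q(\m)/M}.
$$
Note that $\ell_i\mid Q$ on the support of $\delta_i$.

\begin{theorem}\label{sumthm}
Let $\Theta:=\sum_{\m\in\N_0^2}f(\m)$ and $\Theta_n:=\big(V_n(E_1)V_n(E_2)f\big)(\mathbf 0)$. Then $\Theta_n\to\Theta$ for $|q|<1$. For every sufficiently large $C\in\N$, the quotients $(\Theta_{C(n+1)}-\Theta_{Cn})/(q)_n$ lie in $\Z[q]$ and exhibit $\Theta$ as a function of $\sigma$-type.
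\end{theorem}

\begin{proof}
For $X=\sum_\gamma e_\gamma[\gamma]$ in the group ring $\Z[\Gamma]$, define operators $H_n(X)$ by the formal identity
$$
\sum_{n=0}^\infty H_n(X)\frac{z^n}{(q)_n}=\Omega(X):=\prod_\gamma(\gamma z)_\infty^{-e_\gamma}.
$$
These are multivariate Rogers--Szeg\H{o} polynomials in $\lambda$-ring notation; compare \cite{LLT,Pr}. We have $R_n(E_i)=H_n(A([E_i]))$ and
\begin{equation}\label{rules}
\begin{gathered}
H_n([\gamma])=\gamma^n,\qquad H_n(-[\gamma])=(-1)^nq^{\binom n2}\gamma^n,\qquad H_n([\gamma]X)=\gamma^nH_n(X),\\
H_n(X+X')=\sum_k\qb nkH_k(X)H_{n-k}(X').
\end{gathered}
\end{equation}
Thus $H_n(X)$ is a $q$-multinomial sum of shifts. It therefore maps $\B$ to $\B$, with $n$ as an additional variable. The same holds for $V_n(E_i)$, which arises from $R_n(E_i)$ on replacing each $E_i^j$ by $1+E_i+\dots+E_i^{j-1}$. The heart of the proof is the following statement.

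\begin{proposition}\label{key}
The functions $R_n(E_1)f$ and $R_n(E_2)f$ are negligible.
\end{proposition}
\begin{proof}
By symmetry we only treat $E:=E_1$. For $g(\m)\in\B$, let $I(g)$ be the set of $X\in\Z[\Gamma]$ for which both $H_n(X)g$ and $H_n(-X)g$ are negligible. This is an ideal by \eqref{rules}. Indeed, if $n\ge2Cd$, then the terms of the sum in \eqref{rules} with $k<Cd$ have $n-k\ge Cd$, so every term has a factor to which the hypothesis applies. If $g$ is a linear combination of functions $g_j\in\B$, then $I(g)\supset\bigcap_jI(g_j)$. We must show that $A([E])\in I(f)$.

Put $\ell:=\ell_1$ and $\tau:=E^{\ell_2}$. Let $s$ be any one of the $\ell$ roots $\omega q^{1/\ell}$ of $q$, and define
$$
S_s:=\sum_{a=0}^{\ell-1}[s^a],\qquad Z:=\sum_{\eta^\ell=1}[\eta],\qquad W:=\sum_{a=0}^{\ell-1}[\tau^a].
$$
Then $\Omega(S_s[\gamma])=1/(\gamma z;s)_\infty$ and $\Omega(Z[\gamma])=1/(\gamma^\ell z^\ell;q^\ell)_\infty$. Hence \eqref{qbin2} gives
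\begin{align}
H_n\big(S_s([\gamma]-[\gamma'])\big)&=H_n(S_s)\prod_{i=0}^{n-1}(\gamma-\gamma's^i),\label{HS}\\
H_{\ell n}\big(Z([\gamma]-[\gamma'])\big)&=H_{\ell n}(Z)\prod_{i=0}^{n-1}(\gamma^\ell-\gamma'^{\,\ell}q^{\ell i}).\label{HZ}
\end{align}
Also $H_n(ZX)=0$ whenever $\ell\nmid n$. For every $g\in\B$ we have
\begin{equation}\label{always}
1-[q]\in I(g),\qquad S_sZ\in I(g).
\end{equation}
For the first inclusion, $\Omega(1-[q])=1/(1-z)$ gives $H_n(1-[q])=(q)_n$, and $H_n([q]-1)=0$ for $n\ge2$. For the second, $\Omega(S_sZ)=1/(z^\ell)_\infty$ gives $H_{\ell n}(S_sZ)=(q^{n+1})_{(\ell-1)n}$, and $H_{\ell n}(-S_sZ)$ is this times $(-1)^nq^{\binom n2}$. In both cases \eqref{poch} applies.

The function $\delta_2$ is invariant under $\tau$, and
\begin{equation}\label{shift}
\tau^jQ=Q+\ell_2\big(cj^2+b(\m)j\big),\qquad\text{where } b:=\partial Q/\partial m_1\text{ and }c\in\N .
\end{equation}
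We decompose $f$ in two ways.

\emph{First decomposition.} We have $\delta_1=\frac1\ell\sum_\eta(\eta^{U_1}-\eta^{U_1'})$, where $\eta$ runs through the primitive $\ell$th roots of unity. So $f$ is a linear combination of functions $g=\delta_2\,\eta^Us^{Q/\ell_2}$ with $U\in\{U_1,U_1'\}$. By (b) and \eqref{shift}, there is a primitive $\ell$th root of unity $\xi$ with
$$
(\xi^{-1}\tau)^jg=s^{cj^2+b(\m)j}g .
$$
Lemma \ref{gauss} and \eqref{HS} give $S_s(1-[\xi^{-1}\tau])\in I(g)$. Thus $S_s[\tau]\equiv S_s[\xi]$ modulo $I(g)$, and so $S_sW\equiv S_sZ\equiv0$ by \eqref{always}. We conclude that $S_sW\in I(f)$ for each choice of $s$.

\emph{Second decomposition.} Let $g$ be the restriction of $f$ to a residue class $\m\equiv\mathbf r\pmod\ell$, and assume $g\ne0$. Then $\ell$ divides exactly one of $U_1(\mathbf r)$ and $U_1'(\mathbf r)$. By (b) and the product rule, $e:=b(\mathbf r)$ is prime to $\ell$. With $p=q^\ell$, equation \eqref{shift} gives
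$$
(q^{-e}\tau^\ell)^jg=p^{cj^2+\frac{b(\m)-e}{\ell}j}g .
$$
Lemma \ref{gauss} and \eqref{HZ} give $Z(1-[s^{-e}\tau])\in I(g)$. Using \eqref{always}, we obtain
$$
ZW\equiv Z\sum_{a=0}^{\ell-1}[s^{ea}]\equiv ZS_s\equiv0\pmod{I(g)}.
$$
Summing over $\mathbf r$ shows that $ZW\in I(f)$.

The two results combine through the identity
$$
\ell=\sum_{s^\ell=q}S_s-Z\sum_{a=1}^{\ell-1}[q^{a/\ell}],
$$
which holds in $\Z[\Gamma]$ because $\ell$ is prime. It yields $\ell W\in I(f)$. The same argument works with $\ell_1$ and $\ell_2$ exchanged. It therefore suffices to show that $\Phi_M^2$ lies in the ideal $\mathcal J:=(\ell_1\Psi_1,\ell_2\Psi_2)$ of $\Z[x]$, where
$$
\Psi_1:=\frac{1-x^M}{1-x^{\ell_2}},\qquad\Psi_2:=\frac{1-x^M}{1-x^{\ell_1}}.
$$
Since $\ell_1$ and $\ell_2$ are coprime, $\mathcal J$ contains every common multiple of $\Psi_1$ and $\Psi_2$, in particular $\Psi_1\Psi_2$ and $1-x^M$. It then contains $\Psi_i^2$, because $\Psi_i^2\equiv\ell_i\Psi_i\pmod{1-x^M}$. Thus $(\Psi_1,\Psi_2)^2\subset\mathcal J$. Now choose $u,v\in\N$ with $u\ell_1-v\ell_2=1$. Then
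$$
\Phi_M=\frac{(1-x)(1-x^M)}{(1-x^{\ell_1})(1-x^{\ell_2})}=\frac{1-x^{u\ell_1}}{1-x^{\ell_1}}\,\Psi_1-x\,\frac{1-x^{v\ell_2}}{1-x^{\ell_2}}\,\Psi_2 .
$$
Hence $\Phi_M\in(\Psi_1,\Psi_2)$, and the proposition follows.
\end{proof}

We return to the theorem. From \eqref{RV} we get $V_{n+1}-V_n=V_{n+1}R_n-V_nR_{n+1}$. Moreover, $\Theta_{n+1}-\Theta_n$ is the value at $\m=\mathbf 0$ of
$$
V_{n+1}(E_2)\,(V_{n+1}-V_n)(E_1)\,f+V_n(E_1)\,(V_{n+1}-V_n)(E_2)\,f .
$$
By Proposition \ref{key} this function is negligible. For every large $C$, summing over $Cd\le n<C(d+1)$ shows that $(\Theta_{C(d+1)}-\Theta_{Cd})/(q)_d$ is a $q$-binomial sum in $d$. It lies in $\Z[q]$, since the numerator does and since the extreme coefficients of $(q)_d$ are $\pm1$.

As $\Theta_0=0$, it remains to estimate $\Theta-\Theta_n$. By telescoping, $\Theta_n=\sum_{\m\in\N_0^2}(1-R_n(E_1))(1-R_n(E_2))f(\m)$ for $|q|<1$. Therefore
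\begin{equation}\label{rem}
\Theta-\Theta_n=\sum_{\m\in\N_0^2}\Big(R_n(E_1)+\big(1-R_n(E_1)\big)R_n(E_2)\Big)f(\m).
\end{equation}
By \eqref{rules}, $R_n$ is divisible by $x^n$, and the absolute values of its coefficients add up to at most $(\sum_i|a_i|)^n$. By (a) we have $Q(\m)\gg|\m|^2$ on $\N_0^2$. So for fixed $q$ the right-hand side of \eqref{rem} is $O(B^n|q|^{\alpha n^2})$, with constants $B,\alpha>0$. This proves the convergence.

Now let $\zeta$ be a primitive $N$th root of unity and $q=\zeta e^{-t}$. Then $f(\m)=\phi(\m)e^{-tQ(\m)/M}$, where $\phi:=f|_{q=\zeta}$ is periodic. Thus $\phi$ is a linear combination of characters $\xi_1^{m_1}\xi_2^{m_2}$ of finite order. The product in \eqref{RV} equals $\exp\big(\sum_{j\ge1}\frac{A(x^j)z^j}{j(1-q^j)}\big)$, so that
\begin{equation}\label{power}
R_n(x)=\sum_{\pi}c_\pi\,\frac{(q)_n}{\prod_{j\in\pi}(1-q^j)}\prod_{j\in\pi}A(x^j).
\end{equation}
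Here $\pi$ runs through the partitions of $n$, and $c_\pi>0$. Put $k:=\lfloor n/N\rfloor$. Suppose that $\pi$ has $j_1$ parts equal to $N$ and $j_2$ other parts divisible by $N$. Then $j_1+2j_2\le k$, and the fraction in \eqref{power} has order exactly $k-j_1-j_2$ at $q=\zeta$.

In particular, at $q=\zeta$ the polynomial $R_{Nk}(x)$ is a nonzero multiple of $A(x^N)^k$. By Proposition \ref{key}, $R_{Nk}(E_i)f$ is divisible by $(q)_N$ for large $k$, and so $A(E_i^N)^k\phi=0$. Hence $A(\xi_i^N)=0$ for every character which occurs in $\phi$. The nonzero roots of $A$ are double, so $(x-\xi_i)^2$ divides $A(x^N)$.

Let $G:=e^{-Q_0/M}$. On the first quadrant every derivative of $G$ is $O(e^{-\beta|\mathbf y|^2})$ for some $\beta>0$. By the mean value theorem we have, uniformly for $\m\in\N_0^2$ and $0<t<1$,
$$
(E_i-\xi_i)^{2j_1}\Big(\xi_1^{m_1}\xi_2^{m_2}\,G\big(\sqrt t\,(\m+\mathbf x)\big)\Big)=O\big(t^{j_1}e^{-\beta t|\m|^2}\big).
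$$
This bound is preserved by further forward shifts. So the term of \eqref{power} belonging to $\pi$ contributes $O(t^{k-j_2}e^{-\beta t|\m|^2})$ to $R_n(E_i)f(\m)$, and $k-j_2\ge k/2$. Summing in \eqref{rem}, we obtain
$$
\Theta-\Theta_n=O\big(t^{\frac12\lfloor n/N\rfloor-1}\big)
$$
for each fixed $n$. This gives condition (2) of Definition \ref{type}.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

For a real quadratic field, $D$ denotes the discriminant and $\fp'$ the conjugate of $\fp$. We write $\chi^*$ for the primitive character attached to $\chi$. The following fact is standard.

\begin{lemma}\label{cft}
Let $K$ be real quadratic. A character $\chi$ factors through the norm if and only if $\chi(\fp)=\chi(\fp')$ for all but finitely many $\fp$. In this case
\begin{equation}\label{divisor}
\theta_{\chi^*}(q)=\sum_{d,e\ge1}\psi_1(d)\psi_2(e)q^{de},
\end{equation}
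where $\psi_1$ is a primitive Dirichlet character and $\psi_2$ is the primitive character attached to $\psi_1\leg D\cdot$.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, by class field theory and Chebotarev's theorem, $\chi$ is a character of $\mathrm{Gal}(\overline\Q/K)$ which is invariant under conjugation by $\mathrm{Gal}(\overline\Q/\Q)$. The quotient of these groups is cyclic, so $\chi$ extends to a character $\psi_1$ of $\mathrm{Gal}(\overline\Q/\Q)$. This is a Dirichlet character by the Kronecker--Weber theorem. The representation induced from $\chi$ is $\psi_1\oplus\psi_2$, whence $L(s,\chi^*)=L(s,\psi_1)L(s,\psi_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Expanding $\delta$ and using the multiplicativity of $\chi$ gives
\begin{equation}\label{smooth}
\kappa\,\theta_\chi(q)=\sum_{\fa\subset O_K}\chi(\fa)\delta(\fa)\,q^{\Nrm(\fa)/M}.
\end{equation}
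By \eqref{cone}, the ideals fall into finitely many families
$$
\fa=\lambda(\m)\fb^{-1},\qquad\lambda(\m)=\rho+\nu\Nrm(\fb)(m_1+m_2\varepsilon)\qquad(\m\in\N_0^2).
$$
Here $\rho=\nu\Nrm(\fb)(x_1+x_2\varepsilon)\in\fb$ with $\mathbf x\in(0,1]\times[0,1)$, and $m_i=m_i(\fa)$. Since $\lambda(\m)-\rho\in\ff\fb$, the character $\chi$ is constant on each family.

The form $\lambda\lambda'/\Nrm(\fb)$ is integral on $\fb$. Hence $Q(\m):=\Nrm(\fa)$ lies in $\Z[m_1,m_2]$. It satisfies (a) with
$$
Q_0(\mathbf y)=\nu^2\Nrm(\fb)\big(y_1^2+(\varepsilon+\varepsilon')y_1y_2+y_2^2\big).
$$
Identify $O_K/\fl_i$ and $O_K/\fl_i'$ with $\Z/\ell_i\Z$. Let $U_i$ be a lift of $\lambda(\m)/\Nrm(\fb)$ modulo $\fl_i$, and let $U_i'$ be a lift of $\lambda(\m)$ modulo $\fl_i'$. Then $Q\equiv U_iU_i'\pmod{\ell_i}$. Since $\nu\Nrm(\fb)$ and $\varepsilon$ are prime to $\ell_i$, property (b) holds. We also have $\delta(\fa)=\delta_1(\m)\delta_2(\m)$.

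Thus \eqref{smooth} is a $\Z[\chi]$-linear combination of series $\Theta$ as in Theorem \ref{sumthm}, and $T_n$ is the same combination of the $\Theta_n$. The claim follows from that theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first reduce to characters. Let $\nu$ be as in the definition of periodicity. The ideals with $\fa+(\nu)=\fd$ are the $\fd\fc$ with $\fc$ prime to $\nu\fd^{-1}$. Suppose that $\fc_1$ and $\fc_2$ lie in the same ray class modulo $\nu\fd^{-1}$. Then $\fc_1=\lambda\fc_2$, where $\lambda$ is totally positive and $\lambda-1\in\nu\fb$ for $\fb:=(\fd\fc_2)^{-1}$. So $w(\fd\fc_1)=w(\fd\fc_2)$, and $\fc\mapsto w(\fd\fc)$ is a linear combination of ray class characters. For $\chi$ modulo $\ff$ we also have
\begin{equation}\label{moebius}
\theta_\chi(q)=\sum_{\fd\mid\ff}\mu(\fd)\chi^*(\fd)\,\theta_{\chi^*}\big(q^{\Nrm(\fd)}\big).
\end{equation}
Hence $\theta_w$ is a linear combination of series $\theta_\chi(q^k)$ with $\chi$ primitive and $k\in\N$. Write $\theta_w=\mathcal E+F$, where $\mathcal E$ collects the characters which factor through the norm. By Lemma \ref{base}, the substitution $q\mapsto q^k$ preserves functions of $\sigma$-type. So $F$ is of $\sigma$-type by Theorem \ref{explicit}.

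By \eqref{divisor} we have $\mathcal E=\sum_{d,e\ge1}c_{d,e}q^{de}$, where $c_{d,e}$ depends only on $d$ and $e$ modulo some $N$. From \eqref{newton} and $\sum_m\qb mnx^m=x^n/(x)_{n+1}$ we obtain, for $|x|,|y|,|q|<1$,
\begin{equation}\label{jackson}
\sum_{j,m\ge0}x^jy^mq^{jm}=\sum_{n=0}^\infty\frac{(-xy)^nq^{\binom n2}(q)_n}{(x)_{n+1}(y)_{n+1}}.
\end{equation}
This is a special case of Jackson's transformation \cite[(III.4)]{GR}. Replacing $(x,y,q)$ by $(q^{Nb},q^{Na},q^{N^2})$ gives
$$
\sum_{j,m\ge0}q^{(a+Nj)(b+Nm)}=q^{ab}h_{a,b,N}(q^N).
$$
The first assertion of the theorem follows.

Functions of $\sigma$-type are bounded on each radius ending at a root of unity. Conversely, if $\theta_w$ is bounded on these radii, then so is $\mathcal E=\theta_w-F$. The next result then gives $\theta_w=F$.

\begin{proposition}\label{eis}
Let $\mathcal E$ be a linear combination of series $\theta_\chi(q^k)$, where each $\chi$ is primitive and factors through the norm. If $\mathcal E$ is bounded on each radius ending at a root of unity, then $\mathcal E=0$.
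\end{proposition}
\begin{proof}
Write $\mathcal E=\sum_{n\ge1}c(n)q^n$ and fix $n$. Let $N$ be a common multiple of $n$, of $D$, of all the $k$, and of the conductors of all the $\psi_1,\psi_2$ in \eqref{divisor}. Let $r(m)=\sum_{e\mid m}\leg De$ be the number of ideals of norm $m$. For $m\equiv1\pmod N$, the $m$th coefficient of \eqref{divisor} is $\psi_1(m)r(m)=r(m)$. By multiplicativity, $c(nm)=c(n)r(m)$. Therefore
$$
\frac1{nN}\sum_{\zeta^{nN}=1}\zeta^{-n}\mathcal E(\zeta q)=c(n)\sum_{m\equiv1\ (\mathrm{mod}\ N)}r(m)q^{nm}.
$$
The left-hand side stays bounded as $q\to1^-$. The sum on the right does not, since $r(m)\ge0$ for all $m$ and $r(m)\ge1$ for squares $m$. Hence $c(n)=0$.
\end{proof}
Both assertions of Theorem \ref{main} are now established.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Put $r:=[K:\Q]$. If $r=1$, then $\theta_\chi$ is a nonzero series with periodic coefficients, so it has a pole at a root of unity.

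Let $r=2$. If $\chi$ does not factor through the norm, we apply Theorem \ref{explicit}. Otherwise \eqref{moebius} and Proposition \ref{eis} show that $\theta_\chi=q+\cdots$ is unbounded on some radius ending at a root of unity.

Now let $r\ge3$, and suppose that $\theta_\chi$ is of $\sigma$-type. Then $\theta_\chi(e^{-t})\sim\sum_kc_kt^k$, where $c_k$ is the coefficient of $t^k$ in $\sum_{n\le k}(q)_nP_n(q)$ at $q=e^{-t}$. We estimate $c_k$ as in \cite{GL}. By \eqref{binsum}, this polynomial has degree $O(k^2)$, and the absolute values of its coefficients add up to at most $e^{O(k)}$. Consequently
\begin{equation}\label{gevrey}
|c_k|\le e^{O(k)}\frac{k^{2k}}{k!}\le e^{O(k)}\,k! .
\end{equation}

On the other hand, the Mellin transform of $\theta_\chi(e^{-t})$ is $\Gamma(s)L(s,\chi)$, so $|c_k|=|L(-k,\chi)|/k!$. Take $k\ge1$ odd if $\chi$ is totally even, and even if $\chi$ is totally odd. Let $\Delta$ be the discriminant of $K$ times the norm of the conductor of $\chi$. Hecke's functional equation gives
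$$
|L(-k,\chi^*)|=\Delta^{k+\frac12}\left(\frac{2\,k!}{(2\pi)^{k+1}}\right)^{r}\big|L(k+1,\overline{\chi^*})\big| .
$$
The last factor is at least $1/\zeta_K(2)$. The factors $1-\chi^*(\fp)\Nrm(\fp)^k$, by which $L(-k,\chi)$ differs from $L(-k,\chi^*)$, have absolute value at least $1$. Hence $|c_k|\ge e^{-O(k)}(k!)^{r-1}$ for infinitely many $k$. This contradicts \eqref{gevrey}.
\end{proof}

\subsection{Proof of the corollary}
Let $h$ be the narrow class number. The series in Corollary \ref{genus} equals
$$
\frac1h\sum_\chi\big(\overline\chi(\mathcal C_1)-\overline\chi(\mathcal C_2)\big)\theta_\chi,
$$
where $\chi$ runs through the characters of the narrow class group. We have $\chi(\fp')=\overline\chi(\fp)$, and every class contains infinitely many split primes. So by Lemma \ref{cft}, $\chi$ factors through the norm exactly when $\chi^2=1$. The terms with $\chi^2\ne1$ are of $\sigma$-type.

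The sum $\mathcal E$ of the other terms is a positive multiple of the corresponding difference for the genera of $\mathcal C_1$ and $\mathcal C_2$. It vanishes if these genera agree. Otherwise choose a split prime $\fp\in\mathcal C_1$. Both $\fp$ and $\fp'$ lie in the genus of $\mathcal C_1$, so the coefficient of $q^{\Nrm(\fp)}$ in $\mathcal E$ is nonzero. By Proposition \ref{eis}, the series is then not of $\sigma$-type. \qed

\section{Combinatorial interpretations}\label{comb}

\subsection{Theorem \ref{main}}
For $w=1$, identity \eqref{jackson} leads to a partition statistic of Bressoud and Subbarao \cite{BS}. Taking $x=zq$ and $y=q$ gives
$$
\sum_{d,e\ge1}z^dq^{de}=\sum_{n=1}^\infty\frac{(-1)^{n-1}z^nq^{\frac{n(n+1)}2}}{(1-q^n)(zq)_n}.
$$
Read the numerator as the staircase partition with $n$ parts. The factor $1/(1-q^n)$ adds $i\ge0$ columns of height $n$, and $1/(zq)_n$ adds further columns of height at most $n$. We obtain a partition into $n$ distinct parts, with largest part $l$ and smallest part $s>i$, and the power of $z$ is $l-i$. Now replace $z^d$ by $\leg Dd$. It follows that the number of ideals of norm $m$ in $\Q(\sqrt D)$ is the sum of $(-1)^{n-1}\sum_{i=0}^{s-1}\leg D{l-i}$ over all partitions of $m$ into distinct parts.

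\subsection{Theorem \ref{explicit}}
Consider compositions in which a part of size $i$ comes in $|a_i|$ colours and is overlined exactly when $a_i<0$. Fix a total order on the coloured parts. For such a composition $\alpha=(\alpha_1,\dots,\alpha_n)$, let $|\alpha|$ be the sum of its parts and $o(\alpha)$ the number of overlined parts. Let $\operatorname{inv}(\alpha)$ count the pairs $j<k$ for which either $\alpha_j>\alpha_k$, or $\alpha_j=\alpha_k$ is overlined. By \eqref{rules} and MacMahon's interpretation of the $q$-multinomial coefficients,
$$
R_n(x)=\sum_\alpha(-1)^{o(\alpha)}q^{\operatorname{inv}(\alpha)}x^{|\alpha|},\qquad
v_{n,m}(q)=\sum_{|\alpha|>m}(-1)^{o(\alpha)}q^{\operatorname{inv}(\alpha)} .
$$
Thus $T_n$ enumerates the triples $(\alpha,\beta,\fa)$ in which $\alpha$ and $\beta$ have $n$ parts, $m_1(\fa)<|\alpha|$ and $m_2(\fa)<|\beta|$. Such a triple has size $\operatorname{inv}(\alpha)+\operatorname{inv}(\beta)+\Nrm(\fa)/M$ and weight $(-1)^{o(\alpha)+o(\beta)}\chi(\fa)\delta(\fa)$.

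\end{document}
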